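\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\h{{\diamond}}

\begin{document}

\begin{frontmatter}
\title{Does the Fraenkel--Simpson bound survive a hole?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
A hole in a string is a position that matches every letter. The bound $2n$ of Fraenkel and Simpson on the number of distinct squares has not been known to hold when a string of length $n$ has one hole. For such strings, Halava, Harju, and K\"arki obtained $4n$, and Blanchet-Sadri and Merca\c{s} obtained $7n/2$. We prove that a string of length $n$ with one hole contains fewer than $2n$ distinct squares over any alphabet, and at most $3(n-1)/2$ over a binary alphabet. The main step bounds the number of double squares covering the hole by the length of a longest factor common to the two sides of the hole.
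\end{abstract}
\end{frontmatter}

\section{Introduction}

A \emph{square} is a non-empty string $uu$, and $u$ is its \emph{generator}. Fraenkel and Simpson~\cite{FS} proved that a string of length $n$ has fewer than $2n$ distinct squares, and constructed strings with $n-o(n)$ of them. Brlek and Li~\cite{BL} lowered the upper bound to $n$, and Li and Song~\cite{LS} to $n-\frac12\sqrt n+5$.

Blanchet-Sadri, Merca\c{s}, and Scott~\cite{BMS} raised the corresponding problem for \emph{partial words}, that is, strings in which some positions, the \emph{holes}, match every letter. The argument of Fraenkel and Simpson fails already for one hole: over $k$ letters, up to $2k$ squares can have their last occurrences starting at the same position~\cite{HHK}. Halava, Harju, and K\"arki~\cite{HHK} nevertheless bounded the number of distinct squares in a string with one hole by $4n$, and by $3n$ in the binary case. Blanchet-Sadri and Merca\c{s}~\cite{BM} obtained $7n/2$ for all alphabets; see also~\cite{BJMQ}. Applying the theorem of Brlek and Li to each way of filling the hole gives $kn$. This settles the question for two letters, but leaves open whether the bound $2n$ holds in general.

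For strings without holes, Lam~\cite{L} and Deza, Franek, and Thierry~\cite{DFT} bounded the number of squares by counting \emph{double squares}, which are pairs of squares starting at the same position. Their method rests on the fact that two such squares of comparable lengths force a periodic factor whose period is then broken. We adapt this idea to pairs of squares that cover the hole and may fill it with different letters.

We show that the bound $2n$ holds for one hole over every alphabet. Let $\ell$ be the length of a longest factor occurring on both sides of the hole. We prove that at most $n-1+\ell$ distinct squares cover the hole, while the method of Brlek and Li shows that at most $n-1-\ell$ avoid it. The two terms in $\ell$ cancel. For binary strings we obtain $3(n-1)/2$. We do not determine the optimal constant, and in particular we do not decide whether the bound $n$ extends to one hole.

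\section{Combinatorics of squares covering the hole}

\subsection{Preliminaries}

Throughout, $w=x\h y$ is a string of length $n$, where $\h$ is the hole and $x$ and $y$ are possibly empty strings without holes. We number the positions from $-|x|$ to $|y|$, so that \emph{the hole is at position $0$}. The factor from position $a$ to position $b$ is written $w[a..b]$.

A square \emph{occurs} in $w$ if it is a factor of $xay$ for some letter $a$. We write $S(w)$ for the number of distinct squares occurring in $w$, $\sigma$ for the number of distinct letters of $w$, and $\ell$ for the length of a longest common factor of $x$ and $y$. One half of every occurrence avoids the hole, so the occurrence determines the square.

A non-empty string is \emph{primitive} if it is not a power of a shorter string. Every non-empty string is a power of a unique primitive string, its \emph{primitive root}. The strings $uv$ and $vu$ are \emph{conjugates}. We use two standard facts: conjugates contain each letter equally often, and a primitive string $u$ occurs in a power of $u$ only at offsets divisible by $|u|$.

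\begin{definition}
A factor $w[a..b]$ has \emph{weak period} $d$ if $w[k]=w[k+d]$ whenever $k$ and $k+d$ are non-zero positions in $[a,b]$. It has \emph{period} $d$ if it has period $d$ in the usual sense once the hole, if present, is filled with a suitable letter.
\end{definition}

\begin{lemma}[Fine and Wilf~\cite{FW}, Berstel and Boasson~\cite{BB}]\label{fw}
If a string with at most one hole has weak periods $p$ and $q$ and length at least $p+q$, then it has period $\gcd(p,q)$.
\end{lemma}

\subsection{Double squares at the hole}

An occurrence covering the hole has it either in its first half or in its second half. Reversing $w$ exchanges the two cases, so it suffices to study the first.

\begin{definition}
A \emph{right occurrence} is a pair $(p,i)$ with $0\le i<p$ such that the positions $i-p+1,\dots,i+p$ exist and
\[
w[k]=w[k+p]\qquad\text{for } i-p<k\le i,\ k\ne0 .
\]
It is an occurrence of the square with generator $w[i+1..i+p]$. Its \emph{center} is $i$ and its \emph{end} is $i+p$. Among the right occurrences of a given square, the one with the least center is \emph{canonical}.
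\end{definition}

\begin{definition}
A \emph{double square} is a triple $(p,i,d)$ with $d\ge1$ such that $(p,i)$ and $(p+d,i-d)$ are canonical right occurrences. These are its \emph{shorter} and \emph{longer} occurrences. We call $d$ its \emph{difference}, $i$ its \emph{center}, $\lambda=p+d-i-1$ its \emph{reach}, and $w[-\lambda..i]$ its \emph{window}.
\end{definition}

Thus a double square is a pair of canonical right occurrences with the same end. Note that $d\le i<p$ and $d\le\lambda$, so the window contains $w[-d..d]$. The shorter occurrence starts at $-\lambda+d$ and the longer one at $-\lambda-d$.

For instance, $(2,1,1)$ is a double square of $ba\h bab$. It consists of $(ab)^2$ and $(bab)^2$, which fill the hole with different letters. In $baab\h baaba$, the double square $(3,2,2)$ consists of $(aba)^2$ and $(baaba)^2$, which both fill it with $a$.

Lemma~\ref{basic} is a counterpart, in the presence of a hole, of the factorization of double squares in~\cite{DFT,L}.

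\begin{lemma}\label{basic}
Let $(p,i,d)$ be a double square with reach $\lambda$. Then
\begin{itemize}
\item[$(a)$] its window has weak period $d$, $w[p]=w[-d]$, and $w[p+d]=w[d]$;
\item[$(b)$] $w[-\lambda-d..-1]=w[i-d+1..p+d-1]$, and so $\lambda+d\le\ell$;
\item[$(c)$] $w[i-d+1..i]\ne w[i+1..i+d]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $-\lambda\le k\le i-d$. The longer occurrence gives $w[k]=w[k+p+d]$ if $k\ne0$, and the shorter one gives $w[k+d]=w[k+p+d]$ if $k\ne-d$. This proves $(a)$, with the last two equalities coming from $k=-d$ and $k=0$. Item $(b)$ compares the two halves of the longer occurrence. Its left side is a factor of $x$, and its right side is a factor of $y$.

For $(c)$, fill the hole with $a=w[-d]$, as the shorter occurrence does. Then $w[-\lambda..d-1]$ has period $d$. Hence
\[
w[i+1..i+d]=w[i-p+1..i-p+d]
\]
is a conjugate of $a\,w[1..d-1]$. On the other hand, $w[i-d+1..i]$ is a conjugate of $w[1..d]$.

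Suppose that the two factors in $(c)$ are equal. Counting letters gives $a=w[d]$, so the filled window has period $d$. So does $w[i+1..i+p]$, which equals a suffix of the filled window. The assumed equality joins these two factors, and thus $w[-\lambda..i+p]$ has period $d$. Then $(p,i-d)$ is a right occurrence of the same square as $(p,i)$, which contradicts the fact that $(p,i)$ is canonical.
\end{proof}

\subsection{Differences and roots}

We group the double squares according to a shortest period of their windows.

\begin{definition}
Let $d$ be the difference of a double square. If $w[-d]=w[d]$, then $d$ is \emph{strong} and its \emph{root} is the length of the primitive root of $w[1..d]$. Otherwise $d$ is \emph{weak} and its root is $d$. The root of a double square is the root of its difference, and an integer is \emph{a root} if it is the root of some double square. We write $c_d$ for the number of double squares with difference $d$, and $C_r$ for the number of those with root $r$.
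\end{definition}

Let $(p,i,d)$ have root $r$. If $d$ is strong, then its window, filled with $w[d]$, has period $d$ and hence period $r$. In this case $w[-r]=w[r]$, the string $w[1..r]$ is primitive, and $w[i+1..i+p]$ has period $r$. Consequently a root $r$ is of exactly one of two kinds:
\begin{itemize}
\item \emph{strong}: $w[-r]=w[r]$, the string $w[1..r]$ is primitive, and all differences with root $r$ are strong;
\item \emph{weak}: $w[-r]\ne w[r]$, and $r$ is the only difference with root $r$.
\end{itemize}
For both kinds, the window has weak period $r$, and Lemma~\ref{basic}$(c)$ gives
\begin{equation}\label{break}
w[i-r+1..i]\ne w[i+1..i+r].
\end{equation}

Lemma~\ref{same} limits the double squares with a given difference.

\begin{lemma}\label{same}
Let $d$ be a difference with root $r$. The double squares with difference $d$ have pairwise distinct centers and pairwise distinct reaches. Any two of their centers differ by less than $r$, and so $c_d\le r$.
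\end{lemma}

\begin{corollary}\label{radius}
Let $d$ be a difference with root $r$, and let $M=d+c_d-1$. Then $w[-M..M]$ has weak period $r$, and $M+d\le\ell$.
\end{corollary}

\begin{proof}
The $c_d$ centers are distinct and at least $d$, so one of them is at least $M$. Likewise, one of the reaches is at least $M$. Hence $w[-d..M]$ and $w[-M..d]$ have weak period $r$, and so does $w[-M..M]$. The inequality follows from Lemma~\ref{basic}$(b)$.
\end{proof}

The next two lemmas describe what happens when two roots are close to each other.

\begin{lemma}\label{close}
Let $r<r'$ be roots. Suppose that $w[-M..M]$ has weak period $r$, where $M\ge r$, and that $r'\le 2M+1-r$. Then $r$ is strong and divides $r'$. Moreover, $w[-r'+1..r'-1]$ has period $r$, while $w[-r'..r']$ does not.
\end{lemma}

\begin{proof}
Let $m=\min\{M,r'\}$. The factor $w[-m..m]$ has weak periods $r$ and $r'$, and its length is at least $r+r'$. By Lemma~\ref{fw}, it has period $g=\gcd(r,r')$. Since $m\ge r$, we get $w[-r]=w[r]$. Thus $r$ is strong and $w[1..r]$ is primitive, which forces $g=r$.

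If $m<k<r'$, then $w[k]=w[k-r']$ and $-m\le k-r'<0$. The symmetric statement holds for $-k$. As $r$ divides $r'$, the period $r$ extends to $w[-r'+1..r'-1]$. If it extended to $w[-r'..r']$, we would have $w[-r']=w[r']$ with $w[1..r']$ not primitive. Then $r'$ would be neither a weak nor a strong root.
\end{proof}

\begin{lemma}\label{pair}
Under the assumptions of Lemma~\ref{close}, $C_r+C_{r'}\le r'-r$.
\end{lemma}

Lemmas~\ref{same} and~\ref{pair} need a case analysis, and are proved in Sections~\ref{proof-same} and~\ref{proof-pair}.

\section{Rauzy graphs and the squares avoiding the hole}

Let $F$ be a finite set of strings without holes that contains all factors of its members. Let $f_j$ be the number of its members of length $j$. The \emph{Rauzy graph} $\Gamma_j$ has these members as vertices. Each member of length $j+1$ is an edge from its prefix of length $j$ to its suffix of length $j$. Let $\gamma_j$ be the number of weakly connected components of $\Gamma_j$.

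Lemma~\ref{rauzy} is the argument of Brlek and Li~\cite{BL}, see also~\cite{LS}, applied to a set of strings instead of a single string. We include the proof because our graphs need not be connected.

\begin{lemma}\label{rauzy}
The set $F$ contains at most $\sum_{j\ge1}\gamma_j-f_1$ squares.
\end{lemma}

\begin{proof}
Group the squares of $F$ by the conjugacy class of their primitive roots. Consider a class with $s\ge1$ squares, let $u$ be its lexicographically least conjugate, and put $p=|u|$. Suppose that the longest squares of the class have length $2kp$, and that there are $t$ of them. Then $s\le(k-1)p+t$.

Each factor of $uuu\cdots$ of length $(2k-1)p+t$ is contained in at least $p-t+1$ of the $p$ conjugates of $u^{2k}$. Since $t$ of these conjugates belong to $F$, so does the factor. In particular, $F$ contains all factors of $uuu\cdots$ of length at most $p+s$. Therefore, for each $j$ with $p\le j<p+s$, the factors of $uuu\cdots$ of length $j+1$ form a closed walk in $\Gamma_j$. Altogether we obtain one closed walk for each square of $F$.

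The lexicographically least edge of such a walk begins with $u$. The least conjugate of a primitive string has no period shorter than its length, so this edge has least period $p$ and determines $u$. The walks obtained in a given $\Gamma_j$ thus have distinct least edges, and their edge vectors are linearly independent. The cycle space of $\Gamma_j$ has dimension $f_{j+1}-f_j+\gamma_j$. Summing over $j\ge1$ gives the bound.
\end{proof}

\begin{corollary}\label{avoid}
At most $n-1-\ell-\sigma$ distinct squares are factors of $x$ or of $y$.
\end{corollary}

\begin{proof}
Let $F$ consist of the factors of $x$ and of $y$, so that $f_1=\sigma$. The factors of $x$ of length $j$ lie on one walk in $\Gamma_j$, and so do those of $y$. For $j\le\ell$ these two walks share a vertex. Hence $\sum_{j\ge1}\gamma_j\le|x|+|y|-\ell$.
\end{proof}

\section{An upper bound for the number of double squares}

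\subsection{Handling the roots}

\begin{theorem}\label{doubles}
The string $w$ has at most $\ell/2$ double squares.
\end{theorem}

\begin{proof}
We construct pairwise disjoint intervals of integers in $[1,\ell]$ that together contain all roots. Each interval will have at least twice as many elements as there are double squares whose roots lie in it. This proves the theorem.

Let $r$ be the least root not yet covered. The next interval starts at $r$, and is therefore disjoint from the earlier ones. Let $d$ be the largest difference with root $r$, and put $M=d+c_d-1$. By Corollary~\ref{radius}, $w[-M..M]$ has weak period $r$. The differences with root $r$ are multiples of $r$, so Lemma~\ref{same} gives
\[
C_r\le d-r+c_d=M-r+1 .
\]

\noindent Case $(a)$: there is no root $r'$ with $r<r'\le2M+1-r$.

We take the interval $[r,\,2M+1-r]$. It has $2(M-r+1)\ge2C_r$ elements. Since $c_d\le r$, its right end is at most $M+d$, which is at most $\ell$ by Corollary~\ref{radius}.

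\medskip
\noindent Case $(b)$: there is such a root $r'$.

We take the interval $[r,\,2r'-r-1]$, which contains $r'$. It has $2(r'-r)$ elements, and this is at least $2(C_r+C_{r'})$ by Lemma~\ref{pair}. Its right end is less than $\ell$, since Lemma~\ref{basic}$(b)$ applied to a double square with root $r'$ gives $2r'\le\ell$.

It remains to check that this interval contains no third root. By Lemma~\ref{close}, $r'-1$ is the largest $m$ for which $w[-m..m]$ has period $r$. Let $r''>r$ be any root in the interval. Lemma~\ref{close} applies to $r$ and $r''$ with $r'-1$ in place of $M$, and shows that this largest $m$ also equals $r''-1$. Hence $r''=r'$.
\end{proof}

\begin{corollary}\label{cover}
At most $n-1+\ell$ distinct squares have an occurrence in $w$ that covers the hole.
\end{corollary}

\begin{proof}
Every canonical right occurrence ends at one of the positions $1,\dots,|y|$. If $t\ge1$ of them end at the same position, they form at least $t-1$ double squares. By Theorem~\ref{doubles}, at most $|y|+\ell/2$ distinct squares occur with the hole in their first half. Reversing $w$ does not change $\ell$, so at most $|x|+\ell/2$ distinct squares occur with the hole in their second half.
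\end{proof}

\subsection{The resulting bounds}

\begin{theorem}\label{main}
A string $w$ of length $n$ with one hole and $\sigma$ distinct letters satisfies
\[
S(w)\le 2(n-1)-\sigma<2n .
\]
\end{theorem}

\begin{proof}
An occurrence of a square lies in $x$, lies in $y$, or covers the hole. Add the bounds of Corollaries~\ref{avoid} and~\ref{cover}.
\end{proof}

When the alphabet is binary, or the hole is close to an end of the string, Lemma~\ref{rauzy} gives a better bound directly.

\begin{theorem}
We have $S(w)\le\max\{|x|,|y|\}+\sigma\min\{|x|,|y|\}$. In particular, a binary string of length $n$ with one hole contains at most $3(n-1)/2$ distinct squares.
\end{theorem}

\begin{proof}
We may assume that $n\ge2$ and $|x|\le|y|$. Let $F$ consist of the factors of the $\sigma$ strings $xay$, where $a$ is a letter of $w$. It contains every square occurring in $w$, and $f_1=\sigma$. For $j\le n$, the graph $\Gamma_j$ is a union of $\sigma$ walks, so $\gamma_j\le\sigma$. For $j\le|y|$ these walks share a vertex, so $\gamma_j=1$. Lemma~\ref{rauzy} gives $S(w)\le|y|+\sigma(|x|+1)-\sigma$. If $\sigma\le2$, this is at most $n-1+|x|\le3(n-1)/2$.
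\end{proof}

\section{Proofs}

\subsection{Proof of Lemma~\ref{same}}\label{proof-same}

Let $(p,i,d)$ and $(p',i',d)$ be distinct double squares with reaches $\lambda$ and $\lambda'$, and let $i\le i'$. The factor $w[1..i']$ has period $r$, so \eqref{break} gives $i'<i+r$.

\medskip
\noindent\emph{The centers are distinct.} Suppose that $i=i'$ and, without loss of generality, that $p'=p+\delta$ with $\delta>0$.

\begin{itemize}
\item[$(i)$] Let $d$ be weak. The positions $p$ and $p+d$ lie in the second half of $(p',i)$, so $w[p]=w[-\delta]$. If $\delta\ne d$, then $w[p+d]=w[d-\delta]=w[-\delta]$, because the second window has weak period $d$. If $\delta=d$, then $w[p+d]=w[p']=w[-d]=w[-\delta]$. In both cases $w[p]=w[p+d]$. By Lemma~\ref{basic}$(a)$ this says that $w[-d]=w[d]$, a contradiction.

\item[$(ii)$] Let $d$ be strong. Put $u=w[i+1..i+p]$ and $u'=w[i+1..i+p']$. Then $u$ is a prefix of $u'$. It is also a suffix of $u'$, since both are suffixes of the second window filled with $w[d]$. That window is a factor of a power of the primitive string $w[1..r]$, and $|u|\ge r$. Hence $r$ divides $\delta$, and $\lambda'=\lambda+\delta\ge\lambda+r$.

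It follows that $w[-\lambda-r..-\lambda+r-1]$ lies in the second window and has period $r$. By Lemma~\ref{basic}$(b)$ this factor equals $w[i-r+1..i+r]$, contradicting \eqref{break}.
\end{itemize}

\noindent\emph{The reaches are distinct.} Suppose that $\lambda=\lambda'$, and put $\delta=i'-i$. By the above, $0<\delta<r\le d$. By Lemma~\ref{basic}$(b)$, the factor $w[-\lambda-d..-\lambda+d-1]$, of length $2d$, occurs starting both at $i-d+1$ and at $i'-d+1$. Hence $z=w[i-d+1..i'+d]$ has period $\delta$.

The prefix $w[i-d+1..i']$ of $z$ has length $d+\delta$ and also has period $d$. By Lemma~\ref{fw} it has period $g=\gcd(d,\delta)$. Since $g$ divides $\delta$, the whole of $z$ has period $g$, and hence period $d$. This contradicts Lemma~\ref{basic}$(c)$. \qed

\subsection{Proof of Lemma~\ref{pair}}\label{proof-pair}

By Lemma~\ref{close}, there is a two-sided infinite sequence $\pi$ with period $r$ such that $w[k]=\pi[k]$ for $0<|k|<r'$, and $w$ differs from $\pi$ at $r'$ or at $-r'$.

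As $r$ is strong, the window of each double square with root $r$ agrees with $\pi$ outside the hole. Its difference is therefore one of $r,2r,\dots,r'-r$. By Lemma~\ref{same}, each of these $r'/r-1$ values is the difference of at most $r$ double squares. Fix a difference $d$ with root $r$. It suffices to show that
\begin{equation}\label{goal}
c_d+C_{r'}\le r .
\end{equation}

Let $(p,i,d)$ be any double square with difference $d$, and let $(p',i',d')$ be any double square with root $r'$. Denote their reaches by $\lambda$ and $\lambda'$. We use the following consequence of counting letters: two conjugates of $w[1..r]$ cannot differ in exactly one position.

\medskip
\noindent Case $(a)$: $w[r']\ne\pi[r']$.

Here $i<r'\le i'$. The factor $v=w[i+1..i+r]$ also occurs in the first window filled with $w[d]$, so it is a conjugate of $w[1..r]$. By \eqref{break} it differs from $\pi[i+1..i+r]$, and hence $i+r\ge r'$.

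Suppose that $i'\ge i+r$. The factor $w[1..i']$ has period $r'$, the root $r$ divides $r'$, and $i+r<2r'$. Therefore $v$ differs from $\pi[i+1..i+r]$ only at position $r'$, which is impossible. We conclude that
\[
i<i'<i+r .
\]
In particular $d'\le i'<2r'$, so $d'=r'$. By Lemma~\ref{same} and the displayed inequalities, the $c_d+C_{r'}$ double squares under consideration have distinct centers, and the largest exceeds the smallest by less than $r$. This proves \eqref{goal}.

\medskip
\noindent Case $(b)$: $w[r']=\pi[r']$ and $w[-r']\ne\pi[-r']$.

Here $w[-r']\ne w[r']$, so $r'$ is weak and $d'=r'$. Moreover, $\lambda<r'\le\lambda'$. Put $v=w[-\lambda-r..-\lambda-1]$. Lemma~\ref{basic}$(b)$ gives
\[
v=w[i-r+1..i]\qquad\text{and}\qquad w[-\lambda..-\lambda+r-1]=w[i+1..i+r].
\]
Thus $v$ is a conjugate of $w[1..r]$, and by \eqref{break} it differs from $\pi[-\lambda-r..-\lambda-1]$. Hence $\lambda+r\ge r'$.

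Suppose that $\lambda'\ge\lambda+r$. The factor $w[-\lambda'..-1]$ has period $r'$, and $\lambda+r<2r'$. Therefore $v$ differs from $\pi[-\lambda-r..-\lambda-1]$ only at position $-r'$, which is impossible. We conclude that
\[
\lambda<\lambda'<\lambda+r .
\]
By Lemma~\ref{same} and these inequalities, the $c_d+C_{r'}$ double squares have distinct reaches, and the largest exceeds the smallest by less than $r$. This proves \eqref{goal}. \qed

\begin{thebibliography}{99}

\bibitem{BB} J. Berstel and L. Boasson. Partial words and a theorem of Fine and Wilf. \emph{Theoretical Computer Science}, 218:135--141, 1999.

\bibitem{BJMQ} F. Blanchet-Sadri, Y. Jiao, J. Machacek, and J. D. Quigley. Squares in partial words. \emph{Theoretical Computer Science}, 530:42--57, 2014.

\bibitem{BM} F. Blanchet-Sadri and R. Merca\c{s}. A note on the number of squares in a partial word with one hole. \emph{RAIRO Theoretical Informatics and Applications}, 43:767--774, 2009.

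\bibitem{BMS} F. Blanchet-Sadri, R. Merca\c{s}, and G. Scott. Counting distinct squares in partial words. \emph{Acta Cybernetica}, 19:465--477, 2009.

\bibitem{BL} S. Brlek and S. Li. On the number of squares in a finite word. arXiv:2204.10204, 2022.

\bibitem{DFT} A. Deza, F. Franek, and A. Thierry. How many double squares can a string contain? \emph{Discrete Applied Mathematics}, 180:52--69, 2015.

\bibitem{FW} N. J. Fine and H. S. Wilf. Uniqueness theorems for periodic functions. \emph{Proceedings of the American Mathematical Society}, 16:109--114, 1965.

\bibitem{FS} A. S. Fraenkel and J. Simpson. How many squares can a string contain? \emph{Journal of Combinatorial Theory, Series A}, 82:112--120, 1998.

\bibitem{HHK} V. Halava, T. Harju, and T. K\"arki. On the number of squares in partial words. \emph{RAIRO Theoretical Informatics and Applications}, 44:125--138, 2010.

\bibitem{L} N. H. Lam. On the number of squares in a string. AdvOL Report, McMaster University, 2013.

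\bibitem{LS} S. Li and Y. Song. A graph-theoretic method for pattern-counting problems in words II. arXiv:2612.19871, 2026.

\end{thebibliography}

\end{document}
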